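\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Update}{\operatorname{Update}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

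\title{Agnostic Gaussian copula classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether Gaussian copula classifiers can be learned in polynomial time when a fraction $\eps$ of the training data is adversarial, or when the model is correct only up to $\eps$ in total variation. If the copula correlation matrices have eigenvalues in $[1/\kappa,\kappa]$, we learn each class, with unknown nonparametric marginals, to total variation error $O(\kappa^9\eps\log^4(1/\eps))$ in any dimension $d$. The excess risk obeys the same bound. For Gaussian classes, no dependence on $\kappa$ is needed. We show that unknown marginals make it unavoidable. Under the subexponential hardness of Learning with Errors, for $\kappa=d$ and $\eps=\exp(-\log^a d)$ with any $a<1$, no polynomial-time rule has risk below $0.49$. This holds although the Bayes risk tends to zero, the copula is shared and known, and the uncontaminated problem is solvable in polynomial time.
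\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $(X,Y)\in\RR^d\times\{0,1\}$ have equally likely labels, and let $P^y$ be the law of $X$ given $Y=y$. A rule $\delta:\RR^d\to\{0,1\}$ has risk $R(\delta)=[P^0(\delta=1)+P^1(\delta=0)]/2$. The Bayes rule $\delta^*$ selects the class with the larger density, and $R(\delta)-R(\delta^*)$ is the excess risk of $\delta$.

Let $f=(f_1,\dots,f_d)$ be univariate densities with distribution functions $F_i$, and let $\Sigma$ be a correlation matrix with inverse $\Omega$. We write $P_{f,\Sigma}$ for the law of $(F_i^{-1}(\Phi(Z_i)))_{i\le d}$, where $Z\sim N(0,\Sigma)$. This is the Gaussian copula, or nonparanormal, model. Its density is
\begin{equation}\label{eq:density}
(\det\Sigma)^{-1/2}\exp\Big(-\frac12z^T(\Omega-I)z\Big)\prod_{i=1}^df_i(x_i),\qquad z_i=\Phi^{-1}(F_i(x_i)).
\end{equation}
Lin and Jeon \cite{LJ} introduced the model into discriminant analysis, with one marginal transformation common to both classes. High-dimensional versions followed in \cite{HZL,MZ}. Zhao and Wegkamp \cite{ZW} allowed each class its own marginals, and bounded the excess risk of a plug-in rule built from ranks and kernel density estimates.

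These methods are meant to protect against an incorrect Gaussian assumption, and their resistance to outliers is a further reason for using them \cite{LHYLW}. The copula model is itself only an approximation, however. To measure the effect of this, call a sample \emph{$\eps$-corrupted} if an adversary has inspected $n$ independent draws from $P$ and replaced at most $\eps n$ of them by arbitrary points. This covers misspecification as well as outliers: an i.i.d.\ sample from a law within $\eps/2$ of $P$ in total variation is $\eps$-corrupted with high probability.

\subsection{Limitation of the existing methods}

Rank and kernel methods limit the influence of the outliers on each parameter separately \cite{ACDF,OC}. In high dimensions these small biases add up. Take $\Sigma=I$, with all marginals $N(0,1)$ in class $0$ and $N(\eps,1)$ in class $1$. The Bayes risk $\Phi(-\eps\sqrt d/2)$ is negligible once $\eps\gg d^{-1/2}$. Yet there are densities $g_0,g_1$ with $(1-\eps)\phi+\eps g_0=(1-\eps)\phi(\cdot-\eps)+\eps g_1$. Outliers drawn from $g_y^{\otimes d}$ give the two classes identical marginals, and the population version of the rule in \cite{ZW} becomes constant.

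Algorithmic robust statistics, begun in \cite{DKKLMS,LRV}, avoids this accumulation. Diakonikolas et al.\ \cite{DKKLMS} learn any Gaussian to total variation error $O(\eps\log^{3/2}(1/\eps))$ in polynomial time, whatever its condition number. They learn any binary product distribution to error $O(\sqrt{\eps\log(1/\eps)})$, and they ask how general a family can admit nearly optimal guarantees. Later results treat other parametric families, such as Bayesian networks \cite{CDKS} and affine images of the cube \cite{JKV}; see \cite{DK}. The Gaussian copula model contains both Gaussians and product distributions and is nonparametric. We know of no earlier polynomial-time method for it with dimension-free error in total variation.

\subsection{Proposed research}

For $\kappa\ge2$, let $\cC(\kappa)$ be the convex set of correlation matrices with eigenvalues in $[1/\kappa,\kappa]$, and let $\cN(\kappa)=\{P_{f,\Sigma}:\Sigma\in\cC(\kappa)\}$. We prove two results. First, $\cN(\kappa)$ can be learned from corrupted data in polynomial time, with error nearly linear in $\eps$, polynomial in $\kappa$ and free of $d$. Second, under a standard lattice assumption, the dependence on $\kappa$ cannot be removed. Unknown marginals therefore carry a computational cost, which appears when contamination and ill-conditioning occur together.

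The first step is to find the norm in which the marginals have to be estimated. For two vectors of densities, put
\begin{equation}\label{eq:rho}
\rho(f,\wt f)=\sup\Big\{\sum_i\int u_i\,(\wt f_i-f_i):\ |u_i|\le1,\ \sum_i\int u_i^2f_i\le1\Big\}.
\end{equation}
Clearly $\rho(f,\wt f)\le\sum_i\|\wt f_i-f_i\|_{L^1}$.

\begin{theorem}\label{thm:tv}
For $\Sigma,\wt\Sigma\in\cC(\kappa)$, arbitrary $f,\wt f$ and $\rho=\rho(f,\wt f)$,
\[
\TV(P_{f,\Sigma},P_{\wt f,\wt\Sigma})\le C\kappa\big[\rho\log(e+1/\rho)+\|\Sigma-\wt\Sigma\|_F\big].
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof1}.
\end{proof}

The quantity $\rho$ splits the marginal differences into an $L^1$ part and a chi-square part. For product measures such a splitting describes total variation up to constants \cite{AKVZ}. Under dependence, moving mass in one marginal also shifts the normal scores $z_i$ in \eqref{eq:density}, most of all in the tails. Theorem~\ref{thm:tv} shows that this costs only a logarithm, with no smoothness assumption.

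\subsection{Outline of the paper}

Section~\ref{sec:summary} constructs the decision rule and states the two main results, Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec:estimator} analyzes the steps of the estimator, and Section~\ref{sec:hard} builds the hard instances. Sections~\ref{sec:proof1} to~\ref{sec:proof4} contain the proofs for Sections~\ref{sec:intro} to~\ref{sec:hard}, in that order.

\subsection{Conventions and notations}

The letters $C,c$ denote positive absolute constants that may change between occurrences, and $L=\log(1/\eps)$. The standard normal density, distribution function and upper tail are $\phi$, $\Phi$ and $\bar\Phi$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $PT=\int T\,dP$. The sub-exponential norm $\|T\|_{\psi_1(P)}$ is the least $B$ with $Pe^{|T|/B}\le2$. Running times count real arithmetic operations. All numerical subroutines are needed only to inverse polynomial precision.

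\section{Construction and performance summary of the empirical decision rule}\label{sec:summary}

Each class is estimated separately, so we describe an estimator of one law $P=P_{f,\Sigma}$. Its input is an $\eps$-corrupted sample $x^1,\dots,x^n$, the numbers $\eps$ and $\kappa$, and a resolution $k$.

\subsection{Cells and features}

Let $J=2\lceil d(k+2)/\eps\rceil$. Cut the $i$th axis at the observed order statistics of ranks $\lceil jn/J\rceil$, $1\le j<J$. This gives at most $J$ \emph{cells}, which we take to be closed on the right. Let $m_i$ be the cut with $j=J/2$, and let $b_i(x)=\ind\{x_i\le m_i\}$.

An array $q=(q_{iI})$ of cell probabilities defines marginal densities $f^q$: the density $f_i^q$ gives mass $q_{iI}$ to the cell $I$, spread uniformly if $I$ is bounded and with a unit exponential shape otherwise. Let $\mu_i(q)$ be the mass that it gives to $(-\infty,m_i]$.

We use two kinds of blocks of features. The $i$th \emph{cell block} consists of the indicators $\ind\{x_i\in I\}$. Once a vector $\nu\in[0,1]^d$ has been fixed, each $i<j$ gives a \emph{pair block} with the single feature $(b_i-\nu_i)(b_j-\nu_j)$. Blocks are activated one by one, and $\chi(x)$ denotes the vector of active features. Put
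\[
\cW=\Big\{w\in\RR^n:\ 0\le w_j\le\frac1{(1-\eps)n},\ \sum_jw_j=1\Big\},
\]
and let $P_w$ be the law with mass $w_j$ at $x^j$. A \emph{state} is an estimate $\theta=(q,c)$ of $P\chi$ in which every block is a $P_w$-mean for some $w\in\cW$. Here $q$ refers to the cell features and $c$ to the pair features.

\subsection{Updating a state}

For a state $\theta=(q,c)$, define the symmetric convex set
\[
\cK(\theta)=\Big\{u:\ \max_a|u_a|\le1,\ \sum_{i,I}q_{iI}u_{iI}^2+\sum_{i<j}u_{ij}^2\le1\Big\},
\]
where $a$ runs over the active features. For a symmetric matrix $S$, let
\[
\|S\|_\theta=\max\Big\{\sum_{a,a'}S_{aa'}\langle v_a,v'_{a'}\rangle:\ (\|v_a\|)_a\in\cK(\theta),\ (\|v'_a\|)_a\in\cK(\theta)\Big\},
\]
the maximum being over Euclidean vectors $v_a,v_a'$. This is the value of a semidefinite program, and it is convex in $S$. Given a reference matrix $V$, let $\wh w$ minimize
\begin{equation}\label{eq:program}
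\big\|P_w(\chi-\theta)(\chi-\theta)^T-V\big\|_\theta
\end{equation}
over $\cW$, to within $\eps$. We set $\Update(\theta,V)=P_{\wh w}\chi$.

Certifying a mean through second moments, and improving the reference moments iteratively, are ideas from \cite{DKKLMS}; see also \cite{DK}. Jain and Orlitsky \cite{JO} used Grothendieck's inequality for a similar certificate. The bound $|u_a|\le1$ keeps our test statistics light-tailed even though the cells are rare.

\subsection{Fitting a copula model}

Let $\phi_2(t,t';r)$ be the standard bivariate normal density with correlation $r$. The covariance of the indicators of $(-\infty,t]$ and $(-\infty,t']$ at correlation $\varrho$ is
\[
\Psi(t,t',\varrho)=\int_0^\varrho\phi_2(t,t';r)\,dr.
\]
Given a state with all blocks active, put
\[
\wh t_i=\Phi^{-1}(\mu_i(q)),\qquad \wh c_{ij}=c_{ij}-(\mu_i(q)-\nu_i)(\mu_j(q)-\nu_j).
\]
Let $\wh\varrho_{ij}$ minimize $|\Psi(\wh t_i,\wh t_j,\varrho)-\wh c_{ij}|$ over $|\varrho|\le1-1/\kappa$. Let $\wh\Sigma$ be the Frobenius projection onto $\cC(\kappa)$ of the symmetric matrix with these entries and unit diagonal. We set $\Fit(\theta)=P_{f^q,\wh\Sigma}$.

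\subsection{The decision rule}

The estimator has three stages.
\begin{enumerate}
\item Activate the cell blocks one at a time. Each time, append the plain sample mean of the new block to $\theta$, and then replace $\theta$ by $\Update(\theta,0)$. At the end, fix $\nu=\mu(q)$.
\item Activate the pair blocks in the same way.
\item Repeat $\lceil\log_2L\rceil$ times: put $Q=\Fit(\theta)$ and replace $\theta$ by $\Update(\theta,V)$, where $V=Q(\chi-\theta)(\chi-\theta)^T$.
\end{enumerate}
The output is $\wh P=\Fit(\theta)$. The entries of $V$ involve only Gaussian probabilities of rectangles in at most four dimensions, so the running time is polynomial in $n$, $d$, $k$, $\kappa$ and $1/\eps$. The rule $\wh\delta_n$ selects the class whose estimate $\wh P^y$ has the larger density \eqref{eq:density}.

\subsection{Performance of the decision rule, and discussion}

Some regularity of the marginals is needed, since an arbitrary density cannot be learned in total variation. Let
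\[
a_k(P)=\sum_{i=1}^d\inf\{\|f_i-h\|_{L^1}:\ h\text{ is a step function with at most $k$ breakpoints}\}.
\]
The breakpoints are unknown and may differ between coordinates. The condition $a_k(P)\le\eps$ holds with $k$ polynomial in $d/\eps$ for log-concave marginals, and for marginals in a fixed H\"older ball on a bounded interval.

\begin{theorem}\label{thm:upper}
Let $\eps,\beta\in(0,1/3]$, and let $P\in\cN(\kappa)$ satisfy $a_k(P)\le\eps$. Suppose that
\[
n\ge Ckd^6\eps^{-3}\log\big(kd/(\eps\beta)\big).
\]
With probability at least $1-\beta$, for every $\eps$-corruption of the sample,
\[
\TV(P,\wh P)\le C\kappa^9\eps\log^4(1/\eps).
\]
\end{theorem}

\begin{corollary}\label{cor:risk}
If $P^0$ and $P^1$ satisfy the conditions of Theorem~\ref{thm:upper} and both samples are $\eps$-corrupted, then with probability at least $1-2\beta$,
\begin{equation}\label{eq:risk}
R(\wh\delta_n)-R(\delta^*)\le C\kappa^9\eps\log^4(1/\eps).
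\end{equation}
If instead the samples are i.i.d.\ and $P^0,P^1$ are arbitrary laws, each within total variation $\eps/2$ of a law satisfying those conditions, then \eqref{eq:risk} holds with probability at least $1-4\beta$.
\end{corollary}
\begin{proof}
Both statements are proved in Section~\ref{sec:proofupper}.
\end{proof}

The two classes need not share a copula. For fixed $\kappa$, the dependence on $\eps$ is optimal up to the logarithms. Indeed, the pair $(N(0,1),N(\eps,1))$ and its reversal can be corrupted to look identical, and every rule has excess risk at least $c\eps$ for one of them. The exponents $9$, $4$ and $6$ have not been optimized. Unlike \cite{ZW}, we assume no sparsity, and accordingly $n$ is polynomial in $d$.

\subsection{Case study: ill-conditioned copulas}

Our lower bound rests on the continuous Learning with Errors problem of \cite{BRST}.

\begin{assumption}\label{ass:lwe}
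There are numbers $\gamma=\gamma(r)\in[1,\sqrt r\log r]$ with the following property. For every $\lambda<1$, no algorithm running in time $2^{O(r^\lambda)}$ distinguishes, with constant advantage, between the following two sources of i.i.d.\ pairs $(W,\vartheta)$ with $W\sim N(0,I_r)$.
\begin{itemize}
\item Null: $\vartheta$ is uniform on $[0,2\pi)$ and independent of $W$.
\item Planted: $\vartheta=\gamma\langle s,W\rangle+\xi\bmod2\pi$, where $\xi\sim N(0,1)$ is independent noise and $s$ is a uniformly random unit vector, drawn once.
\end{itemize}
\end{assumption}

This follows from the usual subexponential hardness assumption for Learning with Errors. It is \cite[Proposition~2.4]{DKR}, which builds on \cite{GVV}, with the sparsity parameter taken proportional to $r$ and the variables rescaled.

Call a density \emph{regular} if its variation is at most $2$ and it is bounded by $5e^{-|t|}$. Let $\cH_d$ be the set of pairs $(P^0,P^1)$ on $\RR^d$ that have regular marginals and share one Gaussian copula with $\Sigma\in\cC(d)$. These pairs belong to the model of \cite{ZW}, and truncating at $|t|=\log k$ shows that $a_k(P^y)\le Cdk^{-1}\log k$ for $k\ge2$.

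\begin{theorem}\label{thm:lower}
Suppose that Assumption~\ref{ass:lwe} holds. Fix $a\in(0,1)$ and let $\eps=\exp(-\log^ad)$. No algorithm running in time polynomial in $d$ does the following for all large $d$. Given $\Sigma$ and $\eps$-corrupted samples from any pair in $\cH_d$ with Bayes risk at most $\eps$, it returns, with probability at least $2/3$, a polynomial-time rule with risk at most $0.49$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:prooflower}.
\end{proof}

Since $a$ is arbitrary, no polynomial-time method can replace $\kappa^9$ in \eqref{eq:risk} by $\exp(\log^a\kappa)$ for any $a<1$. The obstruction in Theorem~\ref{thm:lower} disappears if any one of its ingredients is dropped.
\begin{itemize}
\item \emph{Gaussian marginals.} The excess risk can be made $O(\eps\log^{3/2}(1/\eps))$ in polynomial time for every $\Sigma$, by \cite{DKKLMS}.
\item \emph{Bounded spectrum.} Corollary~\ref{cor:risk} applies.
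\item \emph{No contamination.} Corollary~\ref{cor:risk}, with $\kappa=d$, $k=d^{12}$ and nominal level $d^{-10}$, gives vanishing excess risk over $\cH_d$ in polynomial time.
\item \emph{Unlimited time.} By Theorem~\ref{thm:tv}, the laws in $\cH_d$ have an $\eps$-net of size $\exp((d/\eps)^C)$. The minimum distance estimate over this net \cite[Chapter~6]{DL} has error $O(\eps)$ from polynomially many corrupted observations.
\end{itemize}
Our hard instances violate both spectral bounds, and their adversary removes points as well as adding them. We do not know whether one spectral bound suffices for a polynomial-time method, or what happens under purely additive contamination.

\section{Detailed study of the estimator}\label{sec:estimator}

\subsection{Outline}

We first bound the tails of the test statistics and the discretization error. We then show that an accurate reference matrix yields an accurate state, and that an accurate state yields an accurate reference matrix. Theorem~\ref{thm:upper} is trivial unless
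\begin{equation}\label{eq:small}
\kappa^9\eps L^4\le c_0
\end{equation}
for a small absolute constant $c_0$. We assume \eqref{eq:small}, and the conditions of that theorem, in all statements about the estimator.

\subsection{Tails of the test statistics}

\begin{lemma}\label{lem:tails}
Let $X\sim Q\in\cN(\kappa)$.
\begin{enumerate}
\item[(a)] If $|u_i|\le1$ and $\sum_i\EE u_i(X_i)^2\le1$, then $T=\sum_iu_i(X_i)$ satisfies $\|T-QT\|_{\psi_1(Q)}\le C\kappa$.
\item[(b)] If $\sum_{i<j}u_{ij}^2\le1$ and $\|\nu-Qb\|\le2$, then $T=\sum_{i<j}u_{ij}(b_i-\nu_i)(b_j-\nu_j)$ satisfies $\|T-QT\|_{\psi_1(Q)}\le C\kappa^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:prooftails}.
\end{proof}

\subsection{Discretization}

Let $P_n$ be the empirical law of the sample before corruption. Let $\cV$ be the linear span of the cell features and the products $b_ib_j$; it contains the constants and all pair features. Let $p$ be the true cell probabilities and put $P^\circ=P_{f^p,\Sigma}$. The cells containing $X$ have the same joint law under $P$ and $P^\circ$, so every $T\in\cV$ does too.

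\begin{lemma}\label{lem:grid}
There is an event of probability at least $1-\beta$ on which, for every corruption,
\begin{enumerate}
\item[(a)] $|P_n(T>0)-P(T>0)|\le\eps/d^2$ for all $T\in\cV$;
\item[(b)] $|Pb_i-1/2|\le4\eps$ and $|P_wb_i-1/2|\le4\eps$ for all $i$ and all $w\in\cW$;
\item[(c)] $\TV(P,P^\circ)\le C\kappa^2\eps L$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:proofgrid}.
\end{proof}

From now on we work on this event. The remaining arguments are deterministic, so the same sample can be reused at every step.

\subsection{The two half-steps}

For the currently active blocks, let $\theta^*=P\chi=(p,c^*)$, define $\cK(\theta^*)$ by the same formula as for a state, and put
\[
\err(\theta)=\sup_{u\in\cK(\theta^*)}|u^T(\theta-\theta^*)|,\qquad T_u=u^T(\chi-\theta).
\]
When all cell blocks are active,
\begin{equation}\label{eq:err}
\max\big\{\rho(f^p,f^q),\ \|\mu(q)-\mu(p)\|,\ \|c-c^*\|\big\}\le\err(\theta).
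\end{equation}
For the first term, replace the functions $u_i$ in \eqref{eq:rho} by their cell averages. For the second, use the test functions $v_ib_i$ with $\|v\|\le1$. The third is immediate. Whenever a pair block is active we assume that $\|\nu-\mu(p)\|\le1$; this is verified in Section~\ref{sec:proofupper}.

\begin{proposition}\label{prop:update}
Let $\theta$ be a state with $\err(\theta)\le2$. Then $\|T_u\|_{\psi_1(P)}\le C\kappa^2$ for all $u\in\cK(\theta)$. If moreover
\begin{equation}\label{eq:ref}
|u^TVu-PT_u^2|\le\kappa^4\Delta\quad\text{for all }u\in\cK(\theta),
\end{equation}
then $\err(\Update(\theta,V))\le C\kappa^2(\sqrt{\eps\Delta}+\eps L)$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:proofupdate}.
\end{proof}

\begin{proposition}\label{prop:fit}
Let all blocks be active, and let $\err(\theta)\le\Lambda$ with $\eps\le\Lambda\le1$. Then $Q=\Fit(\theta)$ satisfies
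\[
\TV(P^\circ,Q)\le\tau:=C\kappa^{5/2}\Lambda L.
\]
If $\tau\le1/2$, then $V=Q(\chi-\theta)(\chi-\theta)^T$ satisfies \eqref{eq:ref} with $\Delta=C\tau L^2$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:prooffit}.
\end{proof}

\section{Detailed study of the hard instances}\label{sec:hard}

\subsection{Outline}

When one latent coordinate is almost a linear function of the others, a tiny change of the marginals adds an arbitrary additive function to its standardized residual. If the other coordinates are projections of a Gaussian vector $W$, this function can imitate $\sin(\gamma\langle s,W\rangle)$, except on the rare event that $|\langle s,W\rangle|$ is large. The adversary repairs that event, and what remains is the problem in Assumption~\ref{ass:lwe}.

The hardness of learning a periodic function of a hidden projection was shown in \cite{SZB}. Approximating such a signal by a polynomial, and charging the failure to noise, is the method of \cite{DKMR,Tiegel} for halfspaces. The new step is to realize the polynomial through the marginals of a Gaussian copula.

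\subsection{An additive approximation}

Fix $a\in(0,1)$, let $r$ be large, and put
\[
\eta=\exp(-r^a),\qquad\ell=\lceil30\,r^{(1+a)/2}\log r\rceil,\qquad M=\lceil\eta^{-5}\rceil.
\]
Let $U=\{v\in\mathbb Z^r:0<\|v\|_1\le\ell\}$, so that $N=|U|\le(2r+1)^\ell$. Let $A=r^{C_1\ell}$, where $C_1$ is a large absolute integer; in particular $A\ge\max\{M,4N\ell^2\}$. With independent standard normal variables $\xi_v$, define
\[
G_v=\langle v,W\rangle+A^{-4}\xi_v,\qquad v\in U.
\]

\begin{lemma}\label{lem:ridge}
For every unit vector $s$ there are Lipschitz functions $H_v$, $v\in U$, with $H_v(0)=0$, such that $\sup|H_v|$, $\sup|H_v'|$ and the variation of $H_v'$ are at most $A$, and
\[
\EE\min\Big\{1,\ \Big|\sum_{v\in U}H_v(G_v)-e^{-1/2}\sin(\gamma\langle s,W\rangle)\Big|\Big\}\le5\eta^8.
\]
\end{lemma}
\begin{proof}
See Section~\ref{sec:proofridge}.
\end{proof}

\subsection{The simulated observations}

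Put $\sigma=A^{-8}$, $\zeta=\eta^2$ and $d=A^{19}$. From one pair $(W,\vartheta)$, a label $y$ and a fresh standard normal $\xi_*$, form a group of $N+1$ coordinates:
\begin{equation}\label{eq:sim}
X_v=G_v\quad(v\in U),\qquad X_*=\sum_vX_v+\sigma\big[(2y-1)\zeta\sin\vartheta+\xi_*\big].
\end{equation}
Divide each $X_v$ by the standard deviation of $G_v$, and $X_*$ by that of $\sum_vG_v+\sigma\xi_*$. Concatenate $M$ such groups, made from independent pairs with the same $y$. Finally, append independent standard normal coordinates until the dimension is $d$. Let $R^y$ be the resulting law. Sampling from it takes time polynomial in $d$ and requires no knowledge of $s$.

\begin{proposition}\label{prop:hard}
Under the null source, $R^0=R^1$. Under the planted source, for every $s$ there is a pair $(P^0,P^1)\in\cH_d$ with Bayes risk at most $\eta$ and $\TV(R^y,P^y)\le C\eta^{3/2}$. Its correlation matrix is explicit and does not depend on $s$.
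\end{proposition}
\begin{proof}
See Section~\ref{sec:proofhard}.
\end{proof}

\section{Proofs for Section~\ref{sec:intro}}\label{sec:proof1}

Let $Z\sim N(0,\Sigma)$ with $\Sigma\in\cC(\kappa)$. For a vector $g=(g_1,\dots,g_d)$ of univariate functions, write $\|g\|_1=\sum_i\int|g_i|\phi$ and $\|g\|_2^2=\sum_i\int g_i^2\phi$. The orthonormal Hermite polynomials satisfy $\EE\He_m(Z_i)\He_{m'}(Z_j)=\Sigma_{ij}^m\ind\{m=m'\}$, where $\Sigma_{ij}^m$ is the $m$th power of the entry. An entrywise product with a correlation matrix does not increase the operator norm. Expanding each $g_i$ therefore gives
\begin{equation}\label{eq:var}
\Var\sum_ig_i(Z_i)\le\kappa\|g\|_2^2.
\end{equation}
We shall also use
\begin{equation}\label{eq:rows}
\sum_j\Sigma_{ij}^2\le\kappa,\qquad|\Sigma_{ij}|\le1-1/\kappa\quad(i\ne j).
\end{equation}
These follow from $\Sigma^2\preceq\kappa\Sigma$ and from the eigenvalues of the $2\times2$ principal submatrices.

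\subsection{Two bounds for the score}

Put $D=(\Omega-I)Z$.

\begin{lemma}\label{lem:D}
For every $h$, $\ \EE|\sum_iD_ih_i(Z_i)|\le\min\{\sqrt\kappa\,\|h\|_1,\ \sqrt2\,\kappa\|h\|_2\}$.
\end{lemma}
\begin{proof}
We have $\Cov(D,Z)=I-\Sigma$, so $D_i$ is independent of $Z_i$. The matrix $K=\Cov(D)=\Omega-2I+\Sigma$ has norm at most $\kappa$. These two facts give the first bound.

By the same independence, $D_i\He_m(Z_i)$ lies in the Wiener chaos of order $m+1$. Different values of $m$ are thus orthogonal, and Wick's formula gives
\[
\EE\big[D_i\He_m(Z_i)\,D_j\He_m(Z_j)\big]=K_{ij}\Sigma_{ij}^m+m\Sigma_{ij}^{m+1}\ind\{i\ne j\}.
\]
The first matrix on the right has norm at most $\kappa$. By \eqref{eq:rows}, the second has absolute row sums at most $\kappa m(1-1/\kappa)^{m-1}\le\kappa^2$. Hence $\EE(\sum_iD_ih_i(Z_i))^2\le2\kappa^2\|h\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:score}
Let $\int g_i\phi=0$ and $|g_i|\le B$ for all $i$, and let $\eta>0$. Suppose that
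\[
\sum_i\int g_iu_i\phi\le\eta\max\{1,\|u\|_2\}\quad\text{whenever all }|u_i|\le1.
\]
Put $h_i(z)=\phi(z)^{-1}\int_{-\infty}^zg_i\phi$. Then
\[
\EE\Big|\sum_i\big[g_i(Z_i)-D_ih_i(Z_i)\big]\Big|\le C\kappa\eta\log(e+B/\eta).
\]
\end{lemma}
\begin{proof}
Let $g_i^{(1)}=g_i\ind\{|g_i|>\eta\}$ and $g^{(2)}=g-g^{(1)}$. For $u=\operatorname{sgn}g^{(1)}$, the hypothesis gives
\[
\eta\|u\|_2^2\le\|g^{(1)}\|_1\le\eta\max\{1,\|u\|_2\}.
\]
Thus $\|u\|_2\le1$ and $\|g^{(1)}\|_1\le\eta$. For $u=g^{(2)}/\eta$, it gives $\|g^{(2)}\|_2\le\eta$. Now replace both parts by their centered versions. Their sum is still $g$, and
\[
\|g^{(1)}\|_1\le2\eta,\qquad|g_i^{(1)}|\le2B,\qquad\|g^{(2)}\|_2\le\eta.
\]
By \eqref{eq:var}, $\EE|\sum_ig_i(Z_i)|\le(2+\sqrt\kappa)\eta$.

Let $h=h^{(1)}+h^{(2)}$ be the corresponding decomposition. The map $g_i\mapsto h_i$ sends $\He_m$ to $-\He_{m-1}/\sqrt m$, so $\|h^{(2)}\|_2\le\eta$. For the other part, put $\delta_i=\int|g_i^{(1)}|\phi$, so that $\sum_i\delta_i\le2\eta$. Since $g_i^{(1)}$ is centered,
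\[
\phi(z)|h_i^{(1)}(z)|\le\min\{\delta_i,\,2B\bar\Phi(|z|)\}.
\]
Discard the indices with $\delta_i=0$, and define $z_i\ge0$ by $\bar\Phi(z_i)=\delta_i/(4\eta)$. On $[0,\infty)$ we have $\phi/\bar\Phi\ge1/2$. Consequently $1/\phi\le4(1/\bar\Phi)'$ there, and $\bar\Phi(z_i+v)\le\bar\Phi(z_i)e^{-v/2}$ for $v\ge0$. It follows that
\begin{align*}
\sum_i\int_{|z|\le z_i}(h_i^{(1)})^2\phi&\le\sum_i\frac{8\delta_i^2}{\bar\Phi(z_i)}\le64\eta^2,\\
\sum_i\int_{|z|>z_i}|h_i^{(1)}|\phi&\le2\sum_i\delta_i\int_0^\infty\min\Big\{1,\frac B{2\eta}e^{-v/2}\Big\}\,dv\le C\eta\log(e+B/\eta).
\end{align*}
Apply Lemma~\ref{lem:D} to these two pieces of $h^{(1)}$ and to $h^{(2)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tv}}

The laws $P_{\wt f,\Sigma}$ and $P_{\wt f,\wt\Sigma}$ are the images of $N(0,\Sigma)$ and $N(0,\wt\Sigma)$ under one map. By \cite[Theorem~1.1]{DMR}, their distance is at most
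\[
\tfrac32\|\Sigma^{-1/2}\wt\Sigma\Sigma^{-1/2}-I\|_F\le\tfrac32\kappa\|\Sigma-\wt\Sigma\|_F.
\]

It remains to change the marginals, and we may assume $\rho>0$. For $0\le t\le1$, let $f^t=(1-t)f+t\wt f$, with distribution functions $F_i^t$, and let $P_t=P_{f^t,\Sigma}$. On a set that has full measure under every $P_t$, the density \eqref{eq:density} is positive and continuously differentiable in $t\in(0,1)$. Its logarithmic derivative is
\[
S_t(x)=\sum_i\frac{\wt f_i-f_i}{f_i^t}(x_i)-\sum_i[(\Omega-I)z]_i\,\frac{(\wt F_i-F_i)(x_i)}{\phi(z_i)},\qquad z_i=\Phi^{-1}(F_i^t(x_i)).
\]
Under $P_t$ the vector $z$ is $N(0,\Sigma)$. Let $g_i$ be the function $(\wt f_i-f_i)/f_i^t$ expressed in the variable $z_i$. A change of variables gives $\int_{-\infty}^{z_i}g_i\phi=(\wt F_i-F_i)(x_i)$, so $S_t$ is the random variable in Lemma~\ref{lem:score}. We have $|g_i|\le B_t:=1/\min\{t,1-t\}$. Since $f_i\le f_i^t/(1-t)$, the hypothesis of that lemma holds with $\eta=\rho/\sqrt{1-t}$.

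As $t$ tends to $0$ or $1$, the density of $P_t$ converges to that of the endpoint almost surely under the endpoint law, and hence in $L^1$. Therefore
\[
\TV(P_0,P_1)\le\int_0^1P_t|S_t|\,dt\le C\kappa\rho\int_0^1\frac{\log(e+1/\rho)+\log B_t}{\sqrt{1-t}}\,dt\le C\kappa\rho\log(e+1/\rho).\qed
\]

\section{Proofs for Section~\ref{sec:summary}}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:risk}}\label{sec:proofupper}

We work under \eqref{eq:small} and on the event of Lemma~\ref{lem:grid}. We claim that after every update in stages (1) and (2),
\[
\err(\theta)\le\Lambda_0:=C\kappa^2\sqrt\eps\le1.
\]
Suppose that the error is at most $1$ before a new block is activated, as it is for the empty state. By Lemma~\ref{lem:grid}(a), the plain sample mean of the new block has $\ell_1$ error at most $4\eps$. The extended state thus has error at most $2$. By the first part of Proposition~\ref{prop:update}, $V=0$ satisfies \eqref{eq:ref} with $\Delta=C$, and the second part proves the claim. At the end of stage (1), \eqref{eq:err} gives $\|\nu-\mu(p)\|\le1$, as stage (2) requires.

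Now let $\Lambda_*=C\kappa^{13/2}\eps L^3$ with $C$ large. Suppose that $\err(\theta)\le\Lambda$, where $\Lambda_*\le\Lambda\le\max\{\Lambda_0,\Lambda_*\}$. By \eqref{eq:small}, $\Lambda\le1$ and the number $\tau$ in Proposition~\ref{prop:fit} is at most $1/2$. By Propositions~\ref{prop:update} and~\ref{prop:fit}, one round of stage (3) leaves an error of at most
\[
C\kappa^2\Big(\sqrt{\eps\kappa^{5/2}\Lambda L^3}+\eps L\Big)\le\sqrt{\Lambda\Lambda_*}.
\]
Each round therefore halves $\log(\Lambda/\Lambda_*)$, which is initially at most $L$. After $\lceil\log_2L\rceil$ rounds, $\err(\theta)\le e\Lambda_*$. Proposition~\ref{prop:fit} now gives $\TV(P^\circ,\wh P)\le C\kappa^9\eps L^4$, and Lemma~\ref{lem:grid}(c) completes the proof of the theorem.

For the corollary, replacing $(P^0,P^1)$ by $(\wh P^0,\wh P^1)$ changes the risk of any rule by at most $\frac12\sum_y\TV(P^y,\wh P^y)$. Since $\wh\delta_n$ is the Bayes rule of the estimated pair, its excess risk is at most $\sum_y\TV(P^y,\wh P^y)$. In the misspecified case, couple each observation optimally with a draw from the nearby model law. At most $\eps n$ of the couples in a class disagree, except with probability $e^{-\eps n/6}\le\beta$. Apply the theorem to the model laws and use the triangle inequality. \qed

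\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

Suppose that such an algorithm exists, and use the construction of Section~\ref{sec:hard}. We have $\log d=O(r^{(1+a)/2}\log^2r)\le r$, so $\eta\le\eps$. Run the algorithm on samples simulated from $R^0$ and $R^1$. Test the resulting rule on $r$ fresh simulated points with random labels, and declare the source planted if the error frequency is below $0.495$.

Under the null source $R^0=R^1$, so every rule has risk $1/2$, and we declare ``planted'' with probability $o(1)$. Under the planted source, couple the simulated samples with samples from the pair $(P^0,P^1)$ of Proposition~\ref{prop:hard}. The expected fraction of disagreements is at most $C\eta^{3/2}$. By Markov's inequality, both samples are $\eps$-corrupted with probability $1-o(1)$. With probability at least $2/3-o(1)$, the rule then has risk at most $0.49$ under $(P^0,P^1)$, and hence at most $0.49+o(1)$ under $(R^0,R^1)$. So the test has constant advantage. Its running time is $d^{O(1)}=2^{O(r^\lambda)}$ with $\lambda=(3+a)/4<1$, which contradicts Assumption~\ref{ass:lwe}. \qed

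\section{Proofs for Section~\ref{sec:estimator}}

\subsection{Proof of Lemma~\ref{lem:tails}}\label{sec:prooftails}

Let $Z\sim N(0,\Sigma)$ be the latent vector of $X$.

(a) Since $\Sigma\preceq\kappa I$, \cite[Theorem~1(i)]{CDP} gives $\EE\prod_ig_i(Z_i)\le\prod_i(\EE g_i(Z_i)^\kappa)^{1/\kappa}$ for all nonnegative $g_i$. For $\lambda=\pm1/(2\kappa)$, the inequality $e^t\le1+t+t^2$ on $[-1,1]$ then yields
\[
\EE e^{\lambda(T-QT)}\le\prod_i\exp\big(\kappa\lambda^2\,\EE u_i(X_i)^2\big)\le e^{1/(4\kappa)}.
\]

(b) Write $Z=Z'+\kappa^{-1/2}\xi$, where $Z'\sim N(0,\Sigma-I/\kappa)$ and $\xi\sim N(0,I)$ are independent. Let $F$ be convex and $1$-Lipschitz on $\RR^d$. Given $Z'$, the $b_i$ are independent and take values in $\{0,1\}$. By Talagrand's convex concentration inequality \cite{Tal}, $F(b)$ is conditionally sub-Gaussian about $\bar F(Z')=\EE[F(b)\mid Z']$ with an absolute constant. Differentiating the Gaussian kernel gives
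\[
\nabla\bar F(Z')=\sqrt\kappa\,\EE\big[\xi\,(F(b)-\bar F(Z'))\mid Z'\big].
\]
By the Cauchy--Schwarz inequality in each direction, $\|\nabla\bar F\|\le C\sqrt\kappa$. Gaussian concentration shows that $\bar F(Z')$ is sub-Gaussian with constant $C\kappa$, and hence so is $F(b)$.

Thus $\bar b=b-Qb$ has the convex concentration property with constant $C\kappa$. Adamczak's Hanson--Wright inequality \cite[Theorem~2.3]{Ad} for such vectors gives
\[
\|\bar b^TS\bar b-\EE\bar b^TS\bar b\|_{\psi_1(Q)}\le C\kappa^2\|S\|_F
\]
for every matrix $S$. Take $S$ symmetric with zero diagonal and $S_{ij}=u_{ij}/2$. Then $T-\bar b^TS\bar b$ is a constant plus $2(Qb-\nu)^TS\bar b$, and the last term is sub-Gaussian with constant $C\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:grid}}\label{sec:proofgrid}

(a) Consider the sets $\{T>0\}$, $T\in\cV$, for all possible positions of the cuts and of the $m_i$. These thresholds can partition $n$ given points in at most $(n+1)^{dJ}$ ways. For each partition, $\cV$ has dimension at most $dJ+d^2$. The shatter coefficient is therefore at most $(n+1)^{2dJ+d^2}$. Since $dJ\le Cd^2k/\eps$, the Vapnik--Chervonenkis inequality gives (a) for the stated $n$. We also include in the event the almost sure fact that the uncorrupted observations have no ties in any coordinate.

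(b) At most $\eps n+1$ observations have $i$th coordinate equal to $m_i$. So the sample mean of $b_i$ is within $\eps+1/n$ of $1/2$. Every $P_w$ is within $\eps$ in total variation of the empirical law of the corrupted sample, because $w_j-1/n\le\eps w_j$. The same is true of $P_n$. Together with (a), this gives (b).

(c) Choose step functions $h_i$ with at most $k$ breakpoints and $\sum_i\|f_i-h_i\|_{L^1}\le2\eps$. Let $E_i$ be the union of the two unbounded cells and the cells whose interior contains a breakpoint of $h_i$. On every other cell, $h_i$ is constant and $f_i^p$ is the average of $f_i$. Hence
\[
\|f_i-f_i^p\|_{L^1}\le2\|f_i-h_i\|_{L^1}+2P(X_i\in E_i).
\]
Let $T=\sum_i\ind\{x_i\in E_i\}$ and $m=PT$. Each cell contains at most $n/J+1$ of the unchanged observations, so
\[
P_n(T>0)\le\eps+d(k+2)(1/J+1/n)\le2\eps,
\]
and $P(T>0)\le3\eps$ by (a). On the other hand, \eqref{eq:var} gives $\Var T\le\kappa m$. By the Cauchy--Schwarz inequality, $P(T>0)\ge m/(m+\kappa)$. Thus $m\le6\kappa\eps$ and $\rho(f,f^p)\le C\kappa\eps$. Theorem~\ref{thm:tv} gives (c). \qed

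\subsection{Proof of Proposition~\ref{prop:update}}\label{sec:proofupdate}

We first compare the two sets of tests. For a vector $u$, let $\bar u$ have entries $u_{iI}^2$ on the cell features and $0$ on the pair features. If $u\in\cK(\theta^*)$, then $\bar u\in\cK(\theta^*)$, so $\sum(q_{iI}-p_{iI})u_{iI}^2\le2$. If $u\in\cK(\theta)$, put $v=\sum p_{iI}u_{iI}^2+\sum u_{ij}^2$. Then $\bar u/\max\{1,\sqrt v\}\in\cK(\theta^*)$, so $v\le1+2\max\{1,\sqrt v\}$ and $v\le6$. We conclude that
\begin{equation}\label{eq:incl}
\cK(\theta^*)\subset3\cK(\theta),\qquad\cK(\theta)\subset3\cK(\theta^*).
\end{equation}
For $u\in\cK(\theta)$ we therefore have $|PT_u|\le6$, and Lemma~\ref{lem:tails} gives $\|T_u\|_{\psi_1(P)}\le B:=C\kappa^2$.

Next, for every symmetric $S$,
\begin{equation}\label{eq:groth}
\sup_{u\in\cK(\theta)}|u^TSu|\le\|S\|_\theta\le4\sup_{u\in\cK(\theta)}|u^TSu|.
\end{equation}
The left inequality uses collinear vectors. For the right one, fix the lengths $\|v_a\|,\|v_a'\|$. Grothendieck's inequality, whose real constant is less than $2$, replaces the directions by signs at the cost of a factor $2$. Since $\cK(\theta)$ is invariant under sign changes, $\|S\|_\theta\le2\sup_{u,u'\in\cK(\theta)}u^TSu'$. Polarization costs another factor $2$.

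Let $u\in\cK(\theta)$ and $T=T_u$. Then $T\in\cV$ and $|T|\le4d$. Integrating Lemma~\ref{lem:grid}(a) over the level sets of $T$ gives
\begin{equation}\label{eq:emp}
|P_nT-PT|+|P_nT^2-PT^2|\le C\eps.
\end{equation}
If a nonnegative measure $R\le P_n$ has mass at most $2\eps$, then
\[
R(|T|>t)\le\min\{2\eps,\ 2e^{-t/B}+2\eps/d^2\}.
\]
Integrating over $0\le t\le4d$ gives
\begin{equation}\label{eq:smallsets}
R|T|\le CB\eps L,\qquad RT^2\le CB^2\eps L^2.
\end{equation}

Let $w^*\in\cW$ be uniform on the unchanged observations. The positive and negative parts of $P_{w^*}-P_n$ are both dominated by $P_n$ and have mass at most $\eps$. By \eqref{eq:emp} and \eqref{eq:smallsets}, $|P_{w^*}T^2-PT^2|\le CB^2\eps L^2$. By \eqref{eq:ref} and \eqref{eq:groth}, the objective \eqref{eq:program} is at most $CB^2(\Delta+\eps L^2)$ at $w^*$, and hence also at $\wh w$. Using \eqref{eq:groth} and \eqref{eq:ref} once more,
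\[
P_{\wh w}T^2\le PT^2+CB^2(\Delta+\eps L^2).
\]
Write $P_{\wh w}-P_n=R_+-R_-$ for the Jordan decomposition. Both parts have mass at most $2\eps$, and $R_-\le P_n$. Then
\[
R_+T^2=P_{\wh w}T^2-P_nT^2+R_-T^2\le CB^2(\Delta+\eps L^2).
\]
By the Cauchy--Schwarz inequality,
\[
|P_{\wh w}T-PT|\le\sqrt{2\eps\,R_+T^2}+R_-|T|+C\eps\le CB(\sqrt{\eps\Delta}+\eps L).
\]
The left side equals $|u^T(P_{\wh w}\chi-\theta^*)|$. The first inclusion in \eqref{eq:incl} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:fit}}\label{sec:prooffit}

Let $t_i=\Phi^{-1}(\mu_i(p))$. By Lemma~\ref{lem:grid}(b) and \eqref{eq:err}, $|t_i|,|\wh t_i|\le C\eps$ and $\|\wh t-t\|\le C\Lambda$. Under $P$,
\[
\Cov(b_i,b_j)=\Psi(t_i,t_j,\Sigma_{ij})=c^*_{ij}-(\mu_i(p)-\nu_i)(\mu_j(p)-\nu_j).
\]
Since $\|\mu(p)-\nu\|\le1$ and $\|\mu(q)-\nu\|\le2$, \eqref{eq:err} gives
\[
\sum_{i<j}\big(\wh c_{ij}-\Psi(t_i,t_j,\Sigma_{ij})\big)^2\le16\Lambda^2.
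\]
For $|r|\le1-1/\kappa$, the partial derivatives of $\phi_2(t,t';r)$ in $t$ and $t'$ are at most $C/(1-r^2)\le C\kappa$ in absolute value. Together with \eqref{eq:rows}, this gives
\[
\sum_{i<j}\big(\Psi(\wh t_i,\wh t_j,\Sigma_{ij})-\Psi(t_i,t_j,\Sigma_{ij})\big)^2\le C\kappa^2\sum_{i,j}\Sigma_{ij}^2(\wh t_i-t_i)^2\le C\kappa^3\Lambda^2.
\]
On the same range of $r$,
\[
\phi_2(\wh t_i,\wh t_j;r)\ge(2\pi)^{-1}\exp\big(-\kappa(\wh t_i^{\,2}+\wh t_j^{\,2})/2\big)\ge c.
\]
The minimizing property of $\wh\varrho_{ij}$ then yields $|\wh\varrho_{ij}-\Sigma_{ij}|\le C|\Psi(\wh t_i,\wh t_j,\Sigma_{ij})-\wh c_{ij}|$. Projection onto $\cC(\kappa)$ does not increase the distance to $\Sigma$, so $\|\wh\Sigma-\Sigma\|_F\le C\kappa^{3/2}\Lambda$. Theorem~\ref{thm:tv} and \eqref{eq:err} give the bound on $\TV(P^\circ,Q)$.

Now let $\tau\le1/2$, $u\in\cK(\theta)$ and $T=T_u$. The law $Q\in\cN(\kappa)$ has cell probabilities $q$, so Lemma~\ref{lem:tails} gives $\|T-QT\|_{\psi_1(Q)}\le C\kappa^2$. By Proposition~\ref{prop:update}, $\|T\|_{\psi_1(P^\circ)}\le C\kappa^2$. For large $C$, the events $\{|T|\le C\kappa^2\}$ and $\{|T-QT|\le C\kappa^2\}$ have $Q$-probabilities at least $0.9-\tau$ and $0.9$, so they intersect. Hence $|QT|\le C\kappa^2$ and $\|T\|_{\psi_1(Q)}\le C\kappa^2$. Finally, since $\tau\ge\eps$,
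\[
|QT^2-PT^2|\le\int_0^\infty2t\min\{\tau,\ 2e^{-ct/\kappa^2}\}\,dt\le C\kappa^4\tau L^2.\qed
\]

\section{Proofs for Section~\ref{sec:hard}}\label{sec:proof4}

\subsection{Proof of Lemma~\ref{lem:ridge}}\label{sec:proofridge}

Let $\pi(t)=\sum_{m=1}^\ell\pi_mt^m$ be the Taylor polynomial of degree $\ell$ of $e^{-1/2}\sin(\gamma t)$, so that $|\pi_m|\le\gamma^m$. For $|t|\le4r^{a/2}$, its error is at most
\[
\big(4e\gamma r^{a/2}/\ell\big)^{\ell+1}\le e^{-\ell}\le\eta^8.
\]
Moreover, $|\langle s,W\rangle|\le4r^{a/2}$ except with probability $2\eta^8$.

Expand $\langle s,w\rangle^m$ into monomials and apply the polarization identity
\[
w_{j_1}\cdots w_{j_m}=\frac1{2^mm!}\sum_{\iota\in\{\pm1\}^m}\iota_1\cdots\iota_m\,(\iota_1w_{j_1}+\dots+\iota_mw_{j_m})^m.
\]
For $1\le m\le\ell$ this gives $\langle s,w\rangle^m=\sum_{v\in U}c_{v,m}\langle v,w\rangle^m$, with $\sum_v|c_{v,m}|\le\|s\|_1^m\le r^{m/2}$. Put $H_v(t)=\sum_m\pi_mc_{v,m}t^m$ for $|t|\le5\ell\sqrt r$, and extend $H_v$ by constants outside this interval. Since $\gamma,\ell\le r$, the bounds on $H_v$ and $H_v'$ hold when $C_1$ is large enough.

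If $\max_j|W_j|\le5\sqrt r$, which fails with probability at most $\eta^8$, then $\sum_vH_v(\langle v,W\rangle)=\pi(\langle s,W\rangle)$. Finally,
\[
\EE\sum_v|H_v(G_v)-H_v(\langle v,W\rangle)|\le NA\cdot A^{-4}\le A^{-2}\le\eta^8.
\]
Adding the four errors proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}\label{sec:proofhard}

Under the null source, $\sin\vartheta$ is symmetric and independent of $W$, so the law of \eqref{eq:sim} does not depend on $y$. Now fix $s$, and write $g(x)=\sum_vH_v(x_v)$ and $\bar y=2y-1$.

\subsubsection{The clean distributions}

Let $\alpha_{v|y}(t)=t+\bar y\sigma\zeta H_v(t)$. Its derivative lies in $[1/2,3/2]$ and has variation at most $1$. Define one group by
\begin{equation}\label{eq:clean}
X_v=\alpha_{v|y}^{-1}(G_v),\qquad X_*=\sum_vG_v+\sigma\xi_*=\sum_vX_v+\sigma\big[\bar y\zeta g(X)+\xi_*\big].
\end{equation}
Let $P^y$ be obtained by rescaling, concatenating $M$ independent groups and padding, exactly as for $R^y$. Each group is a coordinatewise increasing function of the Gaussian vector $(G,X_*)$, whose law depends on neither $y$ nor $s$. So $P^0$ and $P^1$ share one explicit Gaussian copula.

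The matrix $\Gamma=\Cov(G)$ has eigenvalues in $[A^{-8},A]$. The linear map from $(G,\sigma\xi_*)$ to $(G,X_*)$, and its inverse, have norms at most $1+\sqrt N\le\sqrt A$. Hence $\Cov(G,X_*)$ has eigenvalues in $[A^{-17},A^2]$, and the correlation matrix lies in $\cC(A^{19})=\cC(d)$. After rescaling, every marginal density has the form $\alpha'\phi(\alpha)$, where $\alpha(0)=0$ and $\alpha'$ lies in $[1/2,3/2]$ with variation at most $1$. Such a density has variation at most $4\phi(0)<2$ and is bounded by $\frac32\phi(t/2)\le5e^{-|t|}$. Thus $(P^0,P^1)\in\cH_d$.

\subsubsection{The distance to the simulated distributions}

We pass from $P^y$ to $R^y$ through two intermediate laws. In both, $X_v=G_v$ for $v\in U$, and $X_*$ is given by \eqref{eq:sim} with $\sin\vartheta$ replaced by another quantity. For $P_1^y$ that quantity is $g(G)$. For $P_2^y$ it is
\[
\EE[\sin\vartheta\mid W]=e^{-1/2}\sin(\gamma\langle s,W\rangle).
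\]

By \eqref{eq:clean}, $P^y$ and $P_1^y$ have the same conditional law of $X_*$ given $(X_v)$. So it suffices to compare $\alpha_{\cdot|y}^{-1}(G)$ with $G$, or equivalently $G$ with $G+h(G)$, where $h_v=\bar y\sigma\zeta H_v$. Gaussian integration by parts gives $\EE\,G^T\Gamma^{-1}h(G)=\sum_v\EE h_v'(G_v)$. The Kullback--Leibler divergence of $G+h(G)$ from $G$ is therefore
\[
\EE\Big[\frac12h^T\Gamma^{-1}h+\sum_v\big(h_v'-\log(1+h_v')\big)\Big]\le N\sigma^2A^2(A^8+1)\le2A^{-5}.
\]
Summing over the $M\le A$ groups and using Pinsker's inequality,
\begin{equation}\label{eq:PP1}
\TV(P^y,P_1^y)\le A^{-2}\le\eta^2.
\end{equation}

Given $(W,G)$, the variable $X_*$ is normal with variance $\sigma^2$ under both $P_1^y$ and $P_2^y$. Lemma~\ref{lem:ridge} bounds the difference of the means, and gives $\TV(P_1^y,P_2^y)\le5M\eta^8\le10\eta^3$.

To compare $P_2^y$ with $R^y$, condition again on $(W,G)$. After a common affine change, we are comparing $N(0,1)$ with the law of $\xi_*+\bar y\zeta\omega$, where $\omega=\sin\vartheta-\EE[\sin\vartheta\mid W]$ is centered and $|\omega|\le2$. With $\omega'$ a conditionally independent copy of $\omega$, the chi-square divergence equals $\EE\exp(\zeta^2\omega\omega')-1\le16\zeta^4$. The Kullback--Leibler divergence over all groups is thus at most $16M\zeta^4\le32\eta^3$, and $\TV(P_2^y,R^y)\le4\eta^{3/2}$. The three bounds together give $\TV(P^y,R^y)\le C\eta^{3/2}$.

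\subsubsection{The Bayes risk}

Let $g_1,\dots,g_M$ be the values of $g(G)$ in the $M$ groups. Conditionally on the vectors $G$, the Bayes rule for $(P_1^0,P_1^1)$ errs with probability $\Phi(-\zeta(\sum_jg_j^2)^{1/2})$. Since $\gamma\ge1$,
\[
\EE\sin^2(\gamma\langle s,W\rangle)\ge(1-e^{-2})/2,
\]
so $|\sin(\gamma\langle s,W\rangle)|\ge1/2$ with probability at least $0.24$. By Lemma~\ref{lem:ridge}, $|g_j|\ge1/4$ with probability at least $1/5$. Hoeffding's inequality gives $\sum_jg_j^2\ge M/100$, except with probability $e^{-cM}$. As $\zeta^2M\ge1/\eta$, the Bayes risk of $(P_1^0,P_1^1)$ is at most $e^{-c/\eta}$. By \eqref{eq:PP1}, that of $(P^0,P^1)$ is at most $\eta$ for large $r$. \qed

\end{document}
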